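\documentclass{article}
\usepackage[a4paper, left=3.5cm, right=3.5cm, top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Low energy $\eps$-harmonic maps and the Hopf differential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roberts proved that a low energy $\eps$-harmonic map of degree $\pm1$, from a surface of positive genus to the round sphere, is close to a single bubble. The radius of the bubble is of order $\eps^{1/4}$ and its centre is almost critical for an explicit function. We give a short proof in which both statements come from residues of the Hopf differential, and the second variation is never used. We recover the estimate on the radius in full, and improve the error in the estimate on the centre from $\eps^{1/4}|\log\eps|$ to $\eps^{1/2}|\log\eps|$.
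\end{abstract}

\section{Introduction}

Harmonic maps from a closed surface $\Sigma$ to the unit sphere $\Sp\subset\mathbb{R}^3$ are the critical points of the Dirichlet energy
\[
 E[u]=\frac12\int_\Sigma|\nabla u|^2 .
\]
This energy can concentrate at points, so harmonic maps are often constructed as limits of critical points of a functional with better compactness. The first such functional was the $\alpha$-energy of Sacks and Uhlenbeck \cite{SU}. We consider the fourth order functional of Lamm \cite{La1},
\[
 E_\eps[u]=\frac12\int_\Sigma|\nabla u|^2+\eps|\Delta u|^2,\qquad u\in W^{2,2}(\Sigma,\Sp),
\]
where $\Delta$ acts on the three components of $u$. Its critical points are smooth and are called $\eps$-harmonic maps. With the factor $\frac12$, a bubble of degree one has energy $4\pi$.

These perturbations break conformal invariance, and so they select particular limits. For maps between round spheres with degree one and low energy, only the rotations are selected. This is due to Lamm, Malchiodi and Micallef \cite{LMM} for the $\alpha$-energy and to H\"orter, Lamm and Micallef \cite{HLM} for $E_\eps$. In positive genus no map of degree one has Dirichlet energy $4\pi$, so a bubble must form, and one asks where and at what scale. Sharp \cite{Sh} answered this for the $\alpha$-energy and Roberts \cite{Ro1} for $E_\eps$. Both use the method of adapted bubbles of Malchiodi, Rupflin and Sharp \cite{MRS} and Rupflin \cite{Ru}. See \cite{RW,Wo} for later quantitative results on maps with energy near $4\pi$. The answer involves the following function.

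\begin{Def}\label{def:J}
Throughout, $(\Sigma,g)$ is a closed oriented surface of genus $\gamma\geq1$. If $\gamma=1$ it is flat with unit area and $c_\gamma=1$. If $\gamma\geq2$ it has curvature $-1$ and $c_\gamma=4$. For an $L^2$-orthonormal basis $\phi_1,\dots,\phi_\gamma$ of the holomorphic one-forms, put
\[
 \cJ(a)=-2\pi c_\gamma\sum_n|\phi_n(a)|^2 .
\]
\end{Def}

The position and scale of a map are measured against a family $\cZ$ of approximate bubbles, recalled in Section \ref{sec:Z}. Each $z\in\cZ$ has a centre $a$, a radius $1/\lambda$ and an associated weighted $W^{1,2}$ norm $\|\cdot\|_z$. We call $z$ a \emph{nearest bubble} to $u$ if it minimises $\|u-z\|_z$ over $\cZ$.

The proof in \cite{Ro1} is a finite dimensional reduction. It uses the energy identity and the no-neck theorem \cite{La1,BR}, the uniform non-degeneracy of $\mathrm d^2E$ transverse to $\cZ$ \cite{Ru}, expansions of the derivatives of $E_\eps$ along $\cZ$, and bounds for $\mathrm dE_\eps$ and $\mathrm d^2E_\eps$ along a path from $z$ to $u$. We need none of these. From the theory of $\eps$-harmonic maps we take only Lamm's small energy estimate and his extraction of a first bubble.

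The idea is to work with the Hopf differential $\Phi=u_x\cdot u_x$ in a complex coordinate $x$ centred at the bubble. The quantity $\Phi_{\bar x}$ carries a factor $\eps$, so Cauchy's formula shows that $\Phi$ is small. If $f$ is a stereographic coordinate of $u$, then the nonlinear term in the equation for $f$ has size $|f||\Phi|$. Hence $f$ is almost a harmonic function with one simple pole, and the Green's function alone determines it to high accuracy. On a fixed circle we find
\[
 \Phi\approx-\frac{2}{\lambda^2}\Big(\frac{\cJ(a)}{x^2}+\frac{\partial_x\cJ(a)}{x}\Big)+\text{holomorphic terms}.
\]
The Pohozaev identity evaluates the two singular coefficients, and this gives the two theorems. The first is \cite[Theorem 1.2]{Ro1}.

\begin{theorem}\label{thm:scale}
There are $\eps_0,\delta_0,C>0$, depending only on $\Sigma$, such that every $\eps$-harmonic map $u:\Sigma\to\Sp$ with $0<\eps<\eps_0$ and $E_\eps[u]\leq4\pi+\delta_0$ satisfies one of the following.
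\begin{enumerate}
\item The degree of $u$ is zero and $\|\nabla u\|_{L^\infty(\Sigma)}\leq C$.
\item The degree of $u$ is $\pm1$, a nearest bubble to $u$ exists, and the parameters of every nearest bubble satisfy
\[
 \Big|\frac{\cJ(a)}{\lambda^4}+\frac{8}{3c_\gamma}\eps\Big|\leq C\eps^{3/2}|\log\eps| .
\]
\end{enumerate}
\end{theorem}

The second sharpens \cite[Theorem 1.3]{Ro1}, where the bound is $C\eps^{1/4}|\log\eps|$. It has content only for $\gamma\geq2$, as $\cJ$ is constant on a torus.

\begin{theorem}\label{thm:centre}
The constants can be chosen so that, in the second case of Theorem \ref{thm:scale}, the centre of every nearest bubble also satisfies
\[
 |\nabla\cJ(a)|\leq C\eps^{1/2}|\log\eps| .
\]
\end{theorem}

Since $\cJ<0$ (Lemma \ref{lem:b}), we obtain the following at once.

\begin{corollary}
Let $u_k$ be $\eps_k$-harmonic of degree $\pm1$, with $\eps_k\to0$ and $E_{\eps_k}[u_k]\to4\pi$. Let $\lambda_k,a_k$ be the parameters of a nearest bubble and suppose $a_k\to a_*$. Then $\nabla\cJ(a_*)=0$ and $\eps_k\lambda_k^4\to\frac38c_\gamma|\cJ(a_*)|$. If the critical point $a_*$ is non-degenerate, then $d(a_k,a_*)=\cO(\eps_k^{1/2}|\log\eps_k|)$.
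\end{corollary}

Several of our tools come from earlier work. Han \cite{Ha} and Rey \cite{Re} found blow-up rates and locations for equations of critical exponent by inserting a Green's function expansion into Pohozaev identities. Bethuel, Brezis and H\'elein \cite{BBH} used the Hopf differential to locate Ginzburg--Landau vortices, and Yin \cite{Yi} used refined expansions on the neck to constrain the bubbling of harmonic maps. The Pohozaev identity for dilations of $\eps$-harmonic maps appears in \cite{La2,Ro2}. The link between $\cJ$ and the Green's function is the classical formula for the Bergman kernel; see \cite[Section 6]{MRS}.

\section{The approximate bubbles}\label{sec:Z}

We write the construction of \cite{Ru,Sh,Ro1} in complex notation, with $\mathbb R^3=\mathbb C\times\mathbb R$ and $\D_s=\{|x|<s\}$. Let $\iota=\frac12\operatorname{inj}(\Sigma)$, and let $4r$ equal $2\iota$ in the flat case and $\tanh\iota$ in the hyperbolic case. Each $a\in\Sigma$ is the centre of an oriented chart $x=F_a:B_{2\iota}(a)\to\D_{4r}$ in which
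\[
 g=\theta|dx|^2,\qquad\theta=1\quad\text{or}\quad\theta=4(1-|x|^2)^{-2}\quad\text{respectively}.
\]
Thus $\theta=c_\gamma+\cO(|x|^2)$. We put $U_s=U_s(a)=F_a^{-1}(\D_s)$ and identify it with $\D_s$. When we move $a$ to a nearby point $x_0$, we use the new chart $x-x_0$ or $(x-x_0)/(1-\bar x_0x)$ respectively. The symbols $\nabla$, $\Delta$ and the distance $d$ refer to $g$. Subscripts $x,\bar x$ denote complex derivatives, so $\Delta=4\theta^{-1}\partial_x\partial_{\bar x}$. The dot product is extended complex bilinearly.

Let $G$ be the symmetric Green's function with $-\Delta_pG(p,q)=2\pi\delta_q-2\pi/\operatorname{Area}(\Sigma)$. In the chart, $G=-\log|x-y|+J_a(x,y)$ with $J_a$ smooth. The function
\[
 \Gamma(p)=\Gamma_a(p)=2\partial_yG(p,y)|_{y=0}-2\partial_yJ_a(0,0)
\]
is complex valued and harmonic on $\Sigma\setminus\{a\}$. In the chart,
\begin{equation}\label{eq:Gamma}
 \Gamma=\frac1x+j(x),\qquad j\text{ harmonic},\quad j(0)=0 .
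\end{equation}
The derivatives of $j$ on $U_{3r}$, and of $\Gamma$ off $U_r$, are bounded uniformly in $a$. We use the inverse stereographic projections
\[
 \Pi(f)=\frac{(2\bar f,\,|f|^2-1)}{1+|f|^2},\qquad
 \pi_\lambda(x)=\Pi\Big(\frac1{\lambda x}\Big)=\frac{(2\lambda x,\,1-\lambda^2|x|^2)}{1+\lambda^2|x|^2},
\]
and write $\Pi(f)=(2\bar f,-1)+Q(f)$. The remainder $Q$ vanishes to second order at $0$ and has bounded second derivatives. Note that
\begin{equation}\label{eq:density}
 |\nabla\pi_\lambda|^2=\frac{8\lambda^2}{\theta\,(1+\lambda^2|x|^2)^2}.
\end{equation}
Fix a radial $\chi\in C_c^\infty(\D_{2r},[0,1])$ equal to $1$ on $\D_r$, and set
\begin{equation}\label{eq:z}
 \tilde z_{\lambda,a}=\Big(\frac{2\bar\Gamma}{\lambda},-1\Big)+\chi\,Q\Big(\frac1{\lambda x}\Big),
 \quad\text{so that}\quad
 \tilde z_{\lambda,a}=\pi_\lambda+\Big(\frac{2\bar j}{\lambda},0\Big)\text{ on }U_r .
\end{equation}

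\begin{Def}
Let $P(\xi)=\xi/|\xi|$, $z_{\lambda,a}=P(\tilde z_{\lambda,a})$ and
\[
 \cZ=\{Rz_{\lambda,a}:R\in O(3),\ \lambda>1,\ a\in\Sigma\}.
\]
For $z=Rz_{\lambda,a}$ put
\[
 \|V\|_z^2=\int_\Sigma|\nabla V|^2+\rho_z^2|V|^2,\qquad
 \rho_z=\frac{\lambda}{1+\lambda^2\min\{d(\cdot,a),\iota\}^2}.
\]
\end{Def}

These are the family and the norm of \cite{Ro1}. It is understood that $\tilde z_{\lambda,a}$ has no zero, which is automatic for large $\lambda$. Rotating the chart only rotates $z_{\lambda,a}$ about the vertical axis, so $\cZ$ does not depend on the choice of charts.

We need two facts about this construction. The first identifies $\cJ$ in the expansion of $\Gamma$.

\begin{lemma}\label{lem:b}
The function $b=\partial_x\bar\Gamma$ is holomorphic on $\D_{4r}$, with $2b(0)=\cJ(a)$ and $2b'(0)=\partial_x\cJ(a)$. Moreover $\cJ<0$ on $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:Gamma}, $\partial\bar\Gamma$ extends over $a$ to a holomorphic one-form on $\Sigma$. A constant factor in the norm on one-forms does not affect $\cJ$, so we may take $|dx|^2=\theta^{-1}$. The $L^2$ product is then $\langle\alpha,\beta\rangle=\frac i2\int\alpha\wedge\bar\beta$. Write $\phi_n=\varphi_n\,dx$ in the chart. Stokes' theorem on $\Sigma\setminus U_s$ gives
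\[
 \langle\phi_n,\partial\bar\Gamma\rangle
 =\lim_{s\to0}\frac i2\int_{\Sigma\setminus U_s}\phi_n\wedge d\Gamma
 =\lim_{s\to0}\frac i2\oint_{\partial\D_s}\Gamma\phi_n=-\pi\varphi_n(0).
\]
Hence $b=-\pi\sum_n\overline{\varphi_n(0)}\varphi_n$. In the chart $\cJ=-2\pi\sum_n|\varphi_n|^2+\cO(|x|^2)$, and both formulae follow. If $\cJ(a)=0$ then $\partial\bar\Gamma=0$. Then $\Gamma$ is meromorphic with a single simple pole, which is impossible in positive genus.
\end{proof}

The second fact says that the parameters can be read off from the energy density.

\begin{lemma}\label{lem:param}
There are $\kappa_0,C>0$ with the following property. If $z,z'\in\cZ$ have parameters $(\lambda,a)$, $(\lambda',a')$ and $\kappa:=\|\nabla(z-z')\|_{L^2}+\lambda^{-2}\leq\kappa_0$, then
\[
 |\lambda'/\lambda-1|+\lambda\,d(a,a')\leq C\kappa .
\]
\end{lemma}

\begin{proof}
It suffices to take any sequence of pairs with $\kappa\to0$ and to prove the bound, with some constant, along a subsequence. We may assume that $a$, $a'$, the charts and the orthogonal matrices converge. Put $\ell=\sqrt{c_\gamma}/\lambda$. By \eqref{eq:z}, $\nabla z_{\lambda,a}$ equals $\nabla\pi_\lambda+\cO(\ell)$ on $U_r$ and $\cO(\ell)$ elsewhere. Since $d(\cdot,a)^2=c_\gamma|x|^2+\cO(|x|^4)$, \eqref{eq:density} gives
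\begin{equation}\label{eq:H}
 |\nabla z|=\sqrt8\,H+\cO(\ell)\quad\text{on }\Sigma,\qquad H=\frac{\ell}{\ell^2+d(\cdot,a)^2}.
\end{equation}
So $\nabla z$, and with it $\nabla z'$, tends to zero in $L^2_{\rm loc}$ away from one point. Off $U_{2r}(a')$ we have $z'=R'P(2\bar\Gamma_{a'}/\lambda',-1)$, and the limit of $\Gamma_{a'}$ is not constant on any open set. This forces $\lambda'\to\infty$.

Thus \eqref{eq:H} holds for $z'$ too, with $\ell'$ and $H'$, and $\|H-H'\|_{L^2}\to0$. As $\int_{B_\ell(a)}H^2\geq c>0$, there is $p\in B_\ell(a)$ with $H'(p)\geq c'/\ell$. This means $\ell'^2+d(p,a')^2\leq C\ell\ell'$, so $\ell'+d(a,a')\leq C\ell$. By symmetry $\ell\leq C\ell'$.

On $B_\ell(a)$ both $H$ and $H'$ are now comparable to $1/\ell$, and \eqref{eq:H} gives $\|H-H'\|_{L^2(B_\ell(a))}\leq C\kappa$. Write $p=\exp_a(\ell y)$, $a'=\exp_a(\ell y')$ and $s=\ell'/\ell$. Then
\[
 \frac1{\ell H}-\frac1{\ell H'}=1+|y|^2-s-\frac{|y-y'|^2}{s}+\cO(\ell^2)
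\]
has norm at most $C\kappa$ in $L^2(\{|y|<1\})$. All norms on quadratic polynomials are equivalent. The quadratic and linear coefficients give $|1-1/s|+|y'|\leq C\kappa$, which is the claim.
\end{proof}

\section{Preliminary estimates}

The Euler--Lagrange equation of $E_\eps$ says that $\Delta u-\eps\Delta^2u$ is normal to $\Sp$. In terms of the tension field $\tau$, which is the tangential part of $\Delta u$, it reads
\begin{equation}\label{eq:EL}
 \tau=\Delta u+|\nabla u|^2u=\eps(\Delta^2u)^\top .
\end{equation}
We quote two results of Lamm. They hold for any closed target and are also restated in \cite[Section 2]{BR}. We need the first only on balls of radius much larger than $\sqrt\eps$.

\begin{theorem}[{\cite[Corollary 2.10, Theorem 1.1, Lemma 3.1]{La1}}]\label{thm:Lamm}\leavevmode
\begin{enumerate}
\item There are $\delta_1,s_1,C>0$ such that, if $u$ is $\eps$-harmonic, $s\leq s_1$, $\eps\leq\delta_1s^2$ and $E_\eps[u;B_{32s}(p)]\leq\delta_1$, then
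\[
 \sum_{m=1}^4s^m|\nabla^mu(p)|\leq C\,E_\eps[u;B_{32s}(p)]^{1/2}.
\]
\item Let $u_k$ be $\eps_k$-harmonic with $\eps_k\to0$ and $E_{\eps_k}[u_k]$ bounded. Along a subsequence, either $u_k$ converges smoothly on $\Sigma$, or there are $a_k\in\Sigma$ and $\mu_k\to0$ with $\eps_k/\mu_k^2\to0$ such that $u_k(F_{a_k}^{-1}(\mu_k\,\cdot))$ converges in $C^\infty_{\rm loc}(\mathbb C)$ to a non-constant harmonic map of finite energy.
\end{enumerate}
\end{theorem}

A \emph{low energy sequence} is a sequence of $\eps_k$-harmonic maps $u_k$ with $\eps_k\to0$ and $\limsup E_{\eps_k}[u_k]\leq4\pi$. We call it a \emph{bubbling sequence} if there are $a_k$ and $\mu_k$ with
\begin{equation}\label{eq:bubbling}
 \mu_k\to0,\qquad\eps_k/\mu_k^2\to0,\qquad
 u_k(F_{a_k}^{-1}(\mu_k\,\cdot))\to\pi_1\quad\text{in }C^\infty_{\rm loc}(\mathbb C).
\end{equation}
In that case the bubble takes up all the available energy, so
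\begin{equation}\label{eq:rest}
 \lim_{L\to\infty}\limsup_{k\to\infty}E_{\eps_k}[u_k;\Sigma\setminus U_{L\mu_k}(a_k)]=0 .
\end{equation}

\begin{lemma}\label{lem:alt}
Every low energy sequence has a subsequence of one of two kinds. Either it has degree zero and converges smoothly, or it has degree $\pm1$ and becomes a bubbling sequence after composition with an element of $O(3)$.
\end{lemma}

\begin{proof}
Recall that $E\geq4\pi|\deg|$, with equality only for holomorphic and antiholomorphic maps. A smooth limit of non-zero degree would be such a map of degree $\pm1$, and there is none when $\gamma\geq1$.

Otherwise let $\omega$ be the limit of the rescaled maps in Theorem \ref{thm:Lamm}. It extends to a harmonic map $\Sp\to\Sp$ \cite{SU}, which is holomorphic or antiholomorphic \cite{EW}. Since $E[\omega]\leq4\pi$, its degree is $\pm1$. Thus $\omega(y)=R\pi_1(c(y-y_0))$ with $R\in O(3)$, $c>0$ and $y_0\in\mathbb C$. Composing with $R^{-1}$, moving $a_k$ to $\mu_ky_0$ and dividing $\mu_k$ by $c$ gives \eqref{eq:bubbling}. The degree is the integral of the Jacobian divided by $4\pi$, and the Jacobian is bounded by the energy density. By \eqref{eq:bubbling} and \eqref{eq:rest} the degree of $R^{-1}u_k$ is therefore $1$ for large $k$.
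\end{proof}

From now on $u=u_k$ is a bubbling sequence and we drop the index. All statements are for large $k$. Constants may depend on the sequence but not on $k$. We use the weights
\[
 \sigma=\mu+d(\cdot,a),\qquad t=\mu/\sigma\in(0,1].
\]
The next lemma is a standard type of weighted bound for the Laplacian. It is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:linear}
Let $0<\alpha<2$. If $v\in C^2(\Sigma)$ and $\sigma^2|\Delta v|\leq t^\alpha$, then
\[
 \sigma|\nabla v|\leq C(\alpha,\Sigma)
 \begin{cases}t^\alpha&\text{if }\alpha<1,\\ t\log(2/t)&\text{if }\alpha=1,\\ t&\text{if }\alpha>1.\end{cases}
\]
\end{lemma}

It gives the sharp decay of $\nabla u$, which takes the place of the no-neck theorem.

\begin{lemma}\label{lem:decay}
On $\Sigma$ we have
\[
 |\nabla^mu|\leq C\sigma^{-m}\ \ (1\leq m\leq4),\qquad|\tau|\leq C\eps\sigma^{-4},\qquad|\nabla u|\leq C\mu\sigma^{-2}.
\]
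\end{lemma}

\begin{proof}
Apply the first part of Theorem \ref{thm:Lamm} with $s=c\,\sigma(p)$, where $c\leq1/64$ is small and fixed. By \eqref{eq:rest} and $\eps/\mu^2\to0$, for each $\delta>0$ there is $L$ such that $\sum_{m=1}^4\sigma^m|\nabla^mu|\leq\delta$ on $\{\sigma\geq L\mu\}$. On $\{\sigma\leq L\mu\}$ this sum is bounded, by \eqref{eq:bubbling}. This proves the first bound, and \eqref{eq:EL} gives the second.

In particular
\begin{equation}\label{eq:Lap}
 \sigma^2|\Delta u|\leq(\sigma|\nabla u|)^2+Ct^2 .
\end{equation}
Let $M=\max_\Sigma t^{-3/4}\sigma|\nabla u|$. Treating the same two regions separately, we get $\sigma^2|\Delta u|\leq(\delta M+C_\delta)t^{3/4}$. Lemma \ref{lem:linear} yields $M\leq C(\frac34,\Sigma)(\delta M+C_\delta)$, so $M\leq C$ once $\delta$ is fixed small enough. Now \eqref{eq:Lap} gives $\sigma^2|\Delta u|\leq Ct^{3/2}$, and Lemma \ref{lem:linear} gives $\sigma|\nabla u|\leq Ct$.
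\end{proof}

\section{Final results}\label{sec:final}

We now prove the theorems from the estimates of Sections \ref{sec:Hopf} and \ref{sec:diff}, which do not depend on the present section. Let $\Phi=u_x\cdot u_x$ in the chart $F_a$, and let $d^2x$ be Lebesgue measure. Lemmas \ref{lem:Poh} and \ref{lem:Hopf} show that $\eps\leq C\mu^4$ and that, for $X(x)=1$ and $X(x)=x$,
\begin{equation}\label{eq:Poh}
 \frac1i\oint_{\partial\D_r}X\Phi\,dx=\frac\eps2\int_{\D_r}(\theta X)_x\,|\Delta u|^2\,d^2x+\cO(\eps).
\end{equation}
In Section \ref{sec:diff} we rotate $u$ and move $a$ slightly, preserving \eqref{eq:bubbling}, and find $\lambda$ with $\lambda\mu\to1$. Lemma \ref{lem:diff} then shows that, with $z=z_{\lambda,a}$,
\begin{align}
 \|u-z\|_z&\leq C\mu^2|\log\mu|^{1/2},\label{eq:A}\\
 |\nabla(u-\pi_\lambda)|&\leq C\mu&&\text{on }\D_r,\label{eq:B}\\
 \Phi&=4\lambda^{-2}\,b\,\Gamma_x+\cO(\mu^4|\log\mu|)&&\text{on }\partial\D_r.\label{eq:C}
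\end{align}

\begin{proof}[Proof of Theorems \ref{thm:scale} and \ref{thm:centre}]
Suppose that no choice of constants works. Then for each $k$ there is a counterexample $u_k$ with $\eps_0=\delta_0=1/k$ and $C=k$. These form a low energy sequence. We obtain a contradiction by proving the conclusions along a subsequence with a constant independent of $k$. For the first kind of subsequence in Lemma \ref{lem:alt} this is immediate. The statements are invariant under $O(3)$, so we may assume that we have a bubbling sequence satisfying \eqref{eq:Poh}--\eqref{eq:C}.

\medskip
\emph{Step 1: evaluating the identity.} By \eqref{eq:Gamma}, $\Gamma_x+x^{-2}$ is holomorphic in the chart. By \eqref{eq:C} and the residue theorem, the left side of \eqref{eq:Poh} is
\[
 -8\pi\lambda^{-2}(Xb)'(0)+\cO(\mu^4|\log\mu|).
\]
For the right side, Lemma \ref{lem:decay}, \eqref{eq:B} and $\eps\leq C\mu^4$ give
\[
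 |\Delta u|^2=|\nabla u|^4+|\tau|^2=|\nabla\pi_\lambda|^4+\cO(\mu^4\sigma^{-6}),
\]
and the error has bounded integral. Also $\theta^{-2}(\theta X)_x$ is the sum of $X'(0)/c_\gamma$, a term linear in $(x,\bar x)$, and $\cO(|x|^2)$. In view of \eqref{eq:density}, we integrate this against the radial function $64\lambda^4(1+\lambda^2|x|^2)^{-4}$. That function has integral $\frac{64\pi}3\lambda^2+\cO(1)$ over $\D_r$, vanishing first moments and bounded second moments. So the right side of \eqref{eq:Poh} is
\[
 \frac{32\pi}{3c_\gamma}\eps\lambda^2X'(0)+\cO(\eps).
\]
Comparing the two sides,
\[
 2(Xb)'(0)+\frac8{3c_\gamma}\eps\lambda^4X'(0)=\cO(\mu^2|\log\mu|).
\]
Take $X=x$ and $X=1$. By Lemma \ref{lem:b},
\begin{equation}\label{eq:balance}
 \Big|\cJ(a)+\frac8{3c_\gamma}\eps\lambda^4\Big|+|\nabla\cJ(a)|\leq C\mu^2|\log\mu| .
\end{equation}
Since $\max_\Sigma\cJ<0$, it follows that $\eps$ is comparable to $\mu^4$.

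\medskip
\emph{Step 2: passing to a nearest bubble.} Let $z'\in\cZ$, with parameters $\lambda',a'$, satisfy $\|u-z'\|_{z'}\leq\|u-z\|_z$. Then $\|\nabla(z-z')\|_{L^2}\leq2\|u-z\|_z$, so \eqref{eq:A} and Lemma \ref{lem:param} give
\begin{equation}\label{eq:close}
 |\lambda'/\lambda-1|+\lambda\,d(a,a')\leq C\mu^2|\log\mu|^{1/2}.
\end{equation}
The infimum of $\|u-z'\|_{z'}$ over $\cZ$ is therefore the infimum of a continuous function on the compact parameter set $O(3)\times[\lambda/2,2\lambda]\times\overline{B_\mu(a)}$. Hence it is attained.

Every nearest bubble satisfies \eqref{eq:close}. As $\cJ$ is smooth and $\eps\lambda^4\leq C$, \eqref{eq:balance} remains true with $\lambda',a'$ in place of $\lambda,a$. Its right side is at most $C\eps^{1/2}|\log\eps|$. The second term gives the bound of Theorem \ref{thm:centre}. Multiplying the first term by $(\lambda')^{-4}\leq C\eps$ gives the bound of Theorem \ref{thm:scale}.
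\end{proof}

\section{Hopf differential calculations}\label{sec:Hopf}

In this section $u$ is any bubbling sequence. Since $u_x\cdot u=0$, \eqref{eq:EL} gives
\begin{equation}\label{eq:dbar}
 \Phi_{\bar x}=2u_{x\bar x}\cdot u_x=\frac\theta2\,\tau\cdot u_x=\frac{\eps\theta}2\,\Delta^2u\cdot u_x .
\end{equation}

\begin{lemma}\label{lem:Poh}
The identity \eqref{eq:Poh} holds for $X=1$ and $X=x$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:decay} the derivatives of $u$ up to order four are bounded on $\partial\D_r$. Stokes' theorem, \eqref{eq:dbar} and Green's identity therefore give
\[
 \frac1i\oint_{\partial\D_r}X\Phi\,dx
 =\eps\int_{\D_r}\Delta^2u\cdot Xu_x\,\theta\,d^2x
 =\eps\int_{\D_r}\Delta u\cdot\theta\Delta(Xu_x)\,d^2x+\cO(\eps).
\]
As $X$ is holomorphic, $\theta\Delta(Xu_x)=4(Xu_{x\bar x})_x=(\theta X\Delta u)_x$. So the last integrand is
\[
 \tfrac12(\theta X)_x|\Delta u|^2+\tfrac12\big(\theta X|\Delta u|^2\big)_x ,
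\]
and the second term integrates to a bounded boundary term.
\end{proof}

\begin{lemma}\label{lem:Hopf}
We have $\eps\leq C\mu^4$. Moreover $|\tau|\leq Ct^4$ on $\Sigma$ and $|\Phi|\leq Ct^2$ on $\D_r$.
\end{lemma}

\begin{proof}
Take $X=x$ in \eqref{eq:Poh}. By Lemma \ref{lem:decay}, $|\Phi|\leq C\mu^2$ on $\partial\D_r$. We have $(\theta x)_x\geq1$, and $\int_{\D_\mu}|\Delta u|^2\,d^2x\geq c\mu^{-2}$ by \eqref{eq:bubbling}. Hence $\eps\mu^{-2}\leq C\mu^2+C\eps$, so $\eps\leq C\mu^4$. Lemma \ref{lem:decay} now gives $|\tau|\leq Ct^4$, and \eqref{eq:dbar} gives $|\Phi_{\bar x}|\leq C\mu^{-1}t^6$.

Let $\psi$ be either $\Phi$ or $(x/\mu)^2\Phi$. In both cases $|\psi|\leq C$ on $\partial\D_r$ and $|\psi_{\bar x}|\leq C\mu^{-1}t^4$ on $\D_r$. After rescaling by $\mu$, the Cauchy transform of $\psi_{\bar x}$ satisfies
\[
 \Big|\frac1\pi\int_{\D_r}\frac{\psi_{\bar x}(x')}{x-x'}\,d^2x'\Big|
 \leq C\sup_{y\in\mathbb C}\int_{\mathbb C}\frac{d^2y'}{|y-y'|\,(1+|y'|)^4}\leq C .
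\]
It differs from $\psi$ by a holomorphic function, so $|\psi|\leq C$ by the maximum principle. Adding the two cases gives $(1+|x|^2/\mu^2)|\Phi|\leq C$.
\end{proof}

\section{Difference estimates}\label{sec:diff}

\subsection{Stereographic coordinates}

We first normalise the sequence. Condition \eqref{eq:bubbling} is preserved if we compose $u$ with rotations tending to the identity, or move $a$ by $o(\mu)$. So the lemmas above remain available after such changes. Let $N=(0,1)$ and $S=(0,-1)$ be the poles of $\Sp$.

Integrate $|\nabla u|\leq C\mu\sigma^{-2}$ along minimising geodesics towards $a$ and around $\partial U_{L\mu}$. This shows that
\begin{equation}\label{eq:osc}
 \operatorname{osc}_{\Sigma\setminus U_{L\mu}}u\leq C/L\qquad\text{for }1\leq L\leq r/\mu .
\end{equation}
Since $\pi_1(\infty)=S$, \eqref{eq:bubbling} and \eqref{eq:osc} imply that $u\to S$ uniformly on $\partial U_r$. After a rotation tending to the identity, the mean of $u$ over $\partial U_r$ is a positive multiple of $S$. Then \eqref{eq:osc} gives $|u-S|\leq Ct$ on $\Sigma$.

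Next, $\pi_1$ is a local diffeomorphism with $\pi_1(0)=N$, so $u=N$ at some point within distance $o(\mu)$ of $a$. Move $a$ to that point. This changes $t$ by a bounded factor. It moves the points of $\partial U_r$ by $\cO(\mu)$, in a region where $|\nabla u|\leq C\mu$. So the $\mathbb C$-component of $u$ now has mean $\cO(\mu^2)$ over $\partial U_r$.

By \eqref{eq:bubbling} and $|u-S|\leq Ct$, the map $u$ stays a fixed distance from $N$ on $\Sigma\setminus U_\mu$. There we write $u=\Pi(f)$, and we have
\begin{equation}\label{eq:f}
 |f|+\sigma|\nabla f|\leq Ct,\qquad\Big|\int_{\partial\D_r}f\,|dx|\Big|\leq C\mu^2 .
\end{equation}
On $U_{4\mu}$ we put $y=x/\mu$ and write $u=\pi_1(w(y))$. Then $w(0)=0$ and $w(y)\to y$ smoothly on $\overline{\D}_4$. On the overlap $f=1/w$.

In the coordinate $f$, the Hopf differential and the tension field are given by the usual formulae
\begin{equation}\label{eq:stereo}
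 \Phi=\frac{4f_x\overline{f_{\bar x}}}{(1+|f|^2)^2},\qquad
 \tau=\frac4\theta\,\mathrm d\Pi_f\Big[f_{x\bar x}-\frac{2\bar f}{1+|f|^2}f_xf_{\bar x}\Big].
\end{equation}
So $|\Delta f|\leq C(|f||\Phi|+|\tau|)$ on $U_r\setminus U_\mu$, and $|\Delta f|\leq C(|f||\nabla f|^2+|\tau|)$ off $U_r$. By \eqref{eq:f} and Lemma \ref{lem:Hopf},
\begin{equation}\label{eq:Deltaf}
 |\Delta f|\leq Ct^3\qquad\text{on }\Sigma\setminus U_\mu .
\end{equation}
The formulae \eqref{eq:stereo} also hold with $w(x/\mu)$ and $\pi_1$ in place of $f$ and $\Pi$. They give $|w_yw_{\bar y}|+|w_{y\bar y}|\leq C\mu^2(|\Phi|+|\tau|)\leq C\mu^2$. As $w_y\to1$,
\begin{equation}\label{eq:w}
 |w_{\bar y}|+|w_{y\bar y}|\leq C\mu^2\qquad\text{on }\D_4 .
\end{equation}

\begin{lemma}\label{lem:expand}
After a further rotation about the vertical axis, tending to the identity, there is $\lambda$ with $\lambda\mu\to1$ such that the following hold.
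\begin{enumerate}
\item On $\Sigma\setminus U_{2\mu}$ we have $f=\Gamma/\lambda+v$, where $|v|\leq C\mu^2$ and $\sigma|\nabla v|\leq C\mu^2t\log(2/t)$.
\item $\|w-\lambda\mu y\|_{C^1(\D_2)}\leq C\mu^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the Cauchy integral of $w$ over $\partial\D_4$, minus its value at $0$. Then $h$ is holomorphic and $h(0)=0$. The Cauchy--Pompeiu formula, \eqref{eq:w} and $w(0)=0$ give $|w-h|\leq C\mu^2$ on $\D_4$. Also $|(w-h)_{y\bar y}|\leq C\mu^2$, so the interior gradient estimate gives
\begin{equation}\label{eq:h}
 \|w-h\|_{C^1(\overline{\D}_3)}\leq C\mu^2 .
\end{equation}
In particular $h'\to1$ and $h(y)/y\to1$ uniformly on $\D_3$. A rotation about the vertical axis multiplies $w$, $h$ and $1/f$ by a constant of modulus one, and preserves all the bounds above. We use it to make $h'(0)$ positive, and we define $\lambda=h'(0)/\mu$. Then $1/h(y)-1/(\lambda x)$ is holomorphic on $U_{3\mu}$.

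The cut-off function $\eta=\chi(ry)$ equals $1$ on $U_\mu$ and is supported in $U_{2\mu}$. Put
\[
 v=\frac{\eta}{h(y)}+(1-\eta)f-\frac\Gamma\lambda .
\]
The poles cancel, so $v$ is smooth on $\Sigma$ and harmonic on $U_\mu$. Off $U_{2\mu}$ we have $\Delta v=\Delta f$. On $U_{2\mu}\setminus U_\mu$ we have $\Delta v=\Delta\big((1-\eta)(f-1/h)\big)$. By \eqref{eq:h}, $f-1/h$ is $\cO(\mu^2)$ there, with gradient $\cO(\mu)$, and its Laplacian is $\Delta f$. So \eqref{eq:Deltaf} gives $|\Delta v|\leq Ct^3$ on all of $\Sigma$, that is,
\[
 \sigma^2|\Delta v|\leq C\mu^2t .
\]
Lemma \ref{lem:linear} with $\alpha=1$ gives the bound on $\nabla v$. Integrating it along minimising geodesics from $a$, where $d\sigma/\sigma=-dt/t$, we get
\[
 |v-v(a)|\leq C\mu^2\int_0^1\log(2/t)\,dt\leq C\mu^2 .
\]
By \eqref{eq:Gamma}, $\Gamma$ has mean zero on $\partial\D_r$. By \eqref{eq:f} the mean of $v$ there is $\cO(\mu^2)$. Hence $|v|\leq C\mu^2$, and the first claim is proved.

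On $|y|=3$ the first claim gives $1/w=1/(\lambda\mu y)+\cO(\mu^2)$. By \eqref{eq:h}, the holomorphic function $h-\lambda\mu y$ is $\cO(\mu^2)$ on this circle. By Cauchy's estimates it is $\cO(\mu^2)$ in $C^1(\D_2)$. Using \eqref{eq:h} again gives the second claim.
\end{proof}

\subsection{Comparison with the approximate bubble}

\begin{lemma}\label{lem:diff}
With $\lambda$ as in Lemma \ref{lem:expand} and $z=z_{\lambda,a}$, the estimates \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C} hold.
\end{lemma}

\begin{proof}
On $\partial\D_r$ we have $|f|\leq C\mu$, and Lemma \ref{lem:expand} gives
\[
 f_x=\Gamma_x/\lambda+\cO(\mu^3|\log\mu|),\qquad\overline{f_{\bar x}}=b/\lambda+\cO(\mu^3|\log\mu|).
\]
Inserting these in \eqref{eq:stereo} proves \eqref{eq:C}.

Write $\tilde z=\tilde z_{\lambda,a}$ and $[V]=|V|+\sigma|\nabla V|$. Note that $[j/\lambda]\leq C\mu\sigma$ on $U_r$. We claim that
\begin{equation}\label{eq:pointwise}
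 [u-\tilde z]\leq C\mu^2\qquad\text{on }\Sigma .
\end{equation}
On $U_{2\mu}$ we have $u-\tilde z=\pi_1(w)-\pi_1(\lambda\mu y)-(2\bar j/\lambda,0)$, and the claim follows from the second part of Lemma \ref{lem:expand}. Elsewhere, with $f_0=1/(\lambda x)$, \eqref{eq:z} gives
\[
 u-\tilde z=(2\bar v,0)+Q(f)-\chi Q(f_0),\qquad[v]\leq C\mu^2 .
\]
Off $U_r$ both $[Q(f)]$ and $[\chi Q(f_0)]$ are $\cO(\mu^2)$, because $Q$ vanishes to second order. On $U_r\setminus U_{2\mu}$ we have $\chi=1$ and $f-f_0=j/\lambda+v$, so
\[
 [Q(f)-Q(f_0)]\leq C\big([f]+[f_0]\big)[f-f_0]\leq Ct\cdot\mu\sigma=C\mu^2 .
\]
This proves \eqref{eq:pointwise}. Since $|\nabla(\tilde z-\pi_\lambda)|\leq C\mu$ on $U_r$, \eqref{eq:B} follows.

Finally $u-z=P(u)-P(\tilde z)$ and $\sigma|\nabla u|\leq C$, so \eqref{eq:pointwise} gives $[u-z]\leq C\mu^2$. As $\rho_z\leq C/\sigma$,
\[
 \|u-z\|_z^2\leq C\mu^4\int_\Sigma\sigma^{-2}\leq C\mu^4|\log\mu| ,
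\]
which is \eqref{eq:A}.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:linear}}\label{app}

Let $K(p,q)=-\frac1{2\pi}\nabla_pG(p,q)$. The local form of $G$ gives $|K|\leq Cd(p,q)^{-1}$ and $|\nabla_qK|\leq Cd(p,q)^{-2}$. We have
\[
 \nabla v(p)=\int_\Sigma K(p,q)\Delta v(q)\,dq,\qquad|\Delta v|\leq\mu^\alpha\sigma^{-2-\alpha}.
\]
Put $s=d(p,a)$. If $s\leq\mu$, then $2\sigma(q)\geq\mu+d(p,q)$ for all $q$. Polar coordinates about $p$ give
\[
 |\nabla v(p)|\leq C\mu^\alpha\int_0^\infty(\mu+\ell)^{-2-\alpha}\,d\ell\leq C/\mu .
\]
This is the claim, since $t(p)\geq\frac12$.

Now let $s>\mu$, so that $\sigma(p)$ is comparable to $s$. Because $\int_\Sigma\Delta v=0$, we may replace $K(p,q)$ by $K(p,q)-K(p,a)$. This difference is at most $Cd(q,a)s^{-2}$ when $d(q,a)\leq s/2$, and at most $C(s^{-1}+d(p,q)^{-1})$ otherwise. Split the second region according to whether $d(p,q)\leq s$. Each part contributes at most $C\mu^\alpha s^{-1-\alpha}$. Hence
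\[
 s|\nabla v(p)|\leq\frac{C\mu^\alpha}{s}\int_0^s(\mu+\ell)^{-\alpha}\,d\ell+C\Big(\frac\mu s\Big)^\alpha .
\]
The integral is at most $Cs^{1-\alpha}$, $\log(1+s/\mu)$ or $C\mu^{1-\alpha}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. These are the three cases of the lemma. \qed

\end{document}
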